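\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\abs}[1]{\lvert #1\rvert}

\title[Sum-free and admissible subsets of arbitrary sets]
{Sum-free and admissible subsets\\of arbitrary sets of integers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Call a set of positive integers sum-free if none of its elements is a
sum of two or more distinct elements of the set. Every admissible set
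has this property. Erd\H{o}s asked for the largest $l(n)$ such that
any $n$ positive integers contain a sum-free subset of size $l(n)$.
We prove $l(n)\ll n\log\log n/(\log n)^2$, improving the bound
$n/\log n$ obtained by Choi, Koml\'os and Szemer\'edi in 1975.
Together with the lower bound $l(n)\gg n/(\log n)^2$, for which we
include a proof, this gives $l(n)=n(\log n)^{-2+o(1)}$.
For $n$-element subsets of $\{1,\ldots,N\}$ we obtain the asymptotic
formula $n/\log_2(N/n)$, valid when $N/n\to\infty$ and $\log N$ is at
most a small multiple of $(\log n)^2/\log\log n$. We also treat sums
with a bounded number of terms. The construction uses dilates of sets
with widely separated digits. Its analysis combines the progression
count of Kelley and Meka with a short zero sum in a finite group.
Finally, we compare these results with the corresponding problem for
admissible subsets.
\end{abstract}
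\maketitle

\section{Introduction}

Throughout, $\N$ is the set of positive integers and
$[N]=\{1,\ldots,N\}$. Logarithms are natural unless a base is
displayed. If $B$ is a finite set of real numbers and $j\ge1$, write
\[
 j^{\wedge}B=\left\{\sum_{b\in U}b:U\subseteq B,\ \abs U=j\right\}
\]
for its $j$th layer. A finite set $B$ of positive numbers is
\emph{admissible} if its layers are pairwise disjoint. It is
\emph{sum-free} if the first layer avoids all the others, that is,
\[
 B\cap j^{\wedge}B=\varnothing\qquad\text{for every }j\ge2.
\]
This use of the term follows \cite{CKS1975}, and any number of
distinct summands is allowed. For example, $\{2,3,4,8,16\}$ is
sum-free and has distinct subset sums. The set $\{4,5,6,7,8\}$ is
sum-free, but $7+8=4+5+6$ shows that it is not admissible.

The symbols $\ll$, $\gg$, $\asymp$, $\sim$, $O$ and $o$ have their
usual meanings. All implied constants are absolute.

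Admissible sets go back to Erd\H{o}s \cite{Erdos1962} and Straus
\cite{Straus1966}, and inside an interval they are now well
understood. Deshouillers and Freiman \cite{DF1995} showed that the
largest admissible subset of $[N]$ has $(2+o(1))\sqrt N$ elements.
Wang and Yang \cite{WY2026} recently found the logarithmic asymptotic
for the number of such subsets. For sum-free subsets of $[N]$ the
extremal problem is easy, since the upper half of the interval is
sum-free.

Neither result says what survives when the interval is replaced by
an arbitrary set. Erd\H{o}s raised this question for both conditions
in 1965 \cite{Erdos1965}. Define
\[
\begin{split}
 l(n)&=\min_{A\subseteq\N,\ \abs A=n}\
        \max\{\abs B:B\subseteq A\text{ is sum-free}\},\\
 h(n)&=\min_{A\subseteq\N,\ \abs A=n}\
        \max\{\abs B:B\subseteq A\text{ is admissible}\}.
\end{split}
\]
Their estimation is the subject of Problems~790 and~789 in
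\cite{Bloom}. Erd\H{o}s proved $l(n)\ge\sqrt{n/2}$. Choi
\cite{Choi1973a,Choi1973b} improved this estimate and showed that
$l(n)\ll n(\log\log n)^{-1/2}$. Choi, Koml\'os and Szemer\'edi
\cite{CKS1975} then proved
\begin{equation}\label{eq:CKS}
 \left(\frac{n\log n}{\log\log n}\right)^{1/2}
 \ll l(n)\ll\frac n{\log n}.
\end{equation}
We know of no later improvement of the upper bound in \eqref{eq:CKS}.
Our main result shows that the correct power of the logarithm is two.

\begin{theorem}\label{thm:main}
For all sufficiently large $n$,
\[
 \frac{n}{(\log n)^2}\ll l(n)\ll\frac{n\log\log n}{(\log n)^2}.
\]
In particular, $l(n)=n(\log n)^{-2+o(1)}$.
\end{theorem}

The upper bound is the new assertion. We recall informal
announcements by S.~Korsky, in connection with \cite{Bloom}, of the
lower bound in Theorem~\ref{thm:main} and of the first bound in
Theorem~\ref{thm:admissible} below. We have not been able to consult
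them. We claim no priority for those two bounds or for their methods,
and we prove them here to keep the paper complete.

Erd\H{o}s allowed arbitrary real numbers. Among $n$ real numbers, at
least $(n-1)/2$ are nonzero and have a common sign, and our lower
bound for $l(n)$ is proved for positive reals. Hence
Theorem~\ref{thm:main} also holds in his formulation.

The examples behind the upper bound contain integers of size
$\exp((\log n)^{2+o(1)})$, and this is unavoidable. Every interval
$(x,2x]$ is sum-free, so a set spread over few such intervals has a
large sum-free subset. Let $l(n,N)$ and $h(n,N)$ be defined like
$l(n)$ and $h(n)$, with the minimum restricted to $A\subseteq[N]$.
The next theorem says that, in the worst case, nothing beats the
choice of a single dyadic interval, even in the leading constant.

\begin{theorem}\label{thm:range}
Suppose that $n\to\infty$, that $N/n\to\infty$, and that
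\[
 \log N\le\frac{(\log n)^2}{2000\log\log n}.
\]
Then
\[
 l(n,N)\sim\frac{n}{\log_2(N/n)}.
\]
\end{theorem}

Since $l(n,N)\ge l(n)$, Theorem~\ref{thm:main} shows that this formula
fails once $\log N$ exceeds a large multiple of $(\log n)^2$. Thus
the upper limit for $\log N$ in Theorem~\ref{thm:range} is optimal up
to a factor $O(\log\log n)$.

The two logarithms in Theorem~\ref{thm:main} have different origins,
which can be separated by limiting the number of summands. For an
integer $R\ge2$, call $B$ \emph{$R$-sum-free} if
$B\cap j^{\wedge}B=\varnothing$ for $2\le j\le R$. Let $l_R(n)$ be the
corresponding minimum over $n$-element subsets of $\N$, so that
$l(n)=l_n(n)$.

\begin{theorem}\label{thm:length}
For all sufficiently large $n$, uniformly for $(\log n)^{20}\le R\le n$,
\[
 \frac{n}{\log n\,\log R}\ll l_R(n)
 \ll\frac{n\log\log n}{\log n\,\log R}.
\]
\end{theorem}

Admissible subsets behave differently. The published estimates are
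$(n\log n)^{1/3}\ll h(n)\ll\sqrt n$, due to Choi \cite{Choi1974} and
Straus \cite{Straus1966}. Here an interval remains the worst case, up
to a constant, until the integers are exponentially large in
$\sqrt n$.

\begin{theorem}\label{thm:admissible}
For all sufficiently large $n$,
\[
 h(n)\gg\sqrt{\frac{n\log\log n}{\log n}}.
\]
Moreover, $h(n,N)\asymp\sqrt n$ uniformly for $n\le N\le e^{\sqrt n}$.
\end{theorem}

We do not remove the factor $\log\log n$ in Theorem~\ref{thm:main},
and we do not decide whether $h(n)\asymp\sqrt n$.

The construction is a union of equally large classes $2^tX_j$, where
$0\le t<w$ and $0\le j<k$. The set $X_j$ consists of numbers with
$j+1$ widely separated digits. For $k=1$ it is a union of dyadic
dilates of one progression. This case gives the order $n/\log n$ of
\cite{CKS1975}, and we do not regard it as new. The gain comes from
relations between different values of $j$, whose elements are far
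apart in size. A dense subset of a lower class has a short sum in
which every digit is an integer. A suitable multiple of that sum
moves each digit of a higher class by only a small fraction of its
range. It must therefore occur as a difference in any dense subset
of the higher class. The argument needs repeated summands, and
three-term progressions allow us to replace these by distinct ones.
We can take $w\asymp\log n$ and $k\asymp\log n/\log\log n$, while a
sum-free subset is essentially no larger than one class.

Section~\ref{sec:tools} contains the two tools just mentioned.
Section~\ref{sec:construction} gives the construction.
Section~\ref{sec:selection} proves the lower bounds and completes
Theorems~\ref{thm:main}--\ref{thm:length}, and
Section~\ref{sec:admissible} treats admissible subsets.

\section{Repeated summands and short zero sums}\label{sec:tools}

Fix a positive integer $P$. An element $y$ of a finite set
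$L\subseteq\R$ is \emph{$P$-central} in $L$ if at least $P$
two-element subsets of $L$ have sum $2y$. Denote the set of these
elements by $L^\circ$. Different two-element sets with the same sum
are disjoint.

\begin{lemma}\label{lem:repeat}
Let $1\le r\le P$, and let $y_1,\ldots,y_r\in L^\circ$, with
repetitions allowed. Then $y_1+\cdots+y_r\in r^{\wedge}L$.
\end{lemma}

\begin{proof}
We exchange repeated terms for symmetric pairs. Keep one copy of each
value that occurs an odd number of times. The other terms split into
pairs $y,y$, which we replace one at a time by two-element subsets of
$L$ with sum $2y$. Before any replacement, at most $r-2<P$ elements
have been kept or inserted. Each of them lies in at most one subset
with sum $2y$, so one of the $P$ available subsets avoids them all.
At the end we have $r$ distinct elements of $L$ with the original sum.
\end{proof}

To show that few elements are non-central, we use the counting form
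of the theorem of Kelley and Meka \cite{KM2023}. Trivial triples are
included in the count.

\begin{theorem}\label{thm:KM}
There is an absolute constant $C_0$ with the following property. If
$0<\varepsilon\le1$ and $E\subseteq[M]$ has at least $\varepsilon M$
elements, then at least $\exp(-C_0\log^{12}(2/\varepsilon))M^2$
triples $(x,y,z)\in E^3$ satisfy $x+z=2y$.
\end{theorem}

\begin{lemma}\label{lem:central}
Let $H\ge1$, and let $X\subseteq\R$ be a disjoint union of arithmetic
progressions, each with $M$ terms, where
\begin{equation}\label{eq:length}
 M>2P\exp\bigl(C_0\log^{12}(2H)\bigr).
\end{equation}
Then $\abs{L\setminus L^\circ}\le\abs X/H$ for every $L\subseteq X$.
\end{lemma}

\begin{proof}
We bound the non-central elements in each progression separately.
Let $E$ be the part of $L\setminus L^\circ$ in one progression. An
element of $E$ is the middle term of at most $2(P-1)+1$ triples in
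$E^3$, so there are fewer than $2PM$ triples altogether. If
$\abs E\ge M/H$, this contradicts Theorem~\ref{thm:KM} and
\eqref{eq:length}. Adding the bounds $\abs E<M/H$ proves the lemma.
\end{proof}

The second tool is Scherk's addition theorem \cite{Scherk1955}.

\begin{theorem}\label{thm:Scherk}
Let $U,V$ be finite subsets of an abelian group, both containing $0$.
If $u+v=0$ with $u\in U$ and $v\in V$ holds only for $u=v=0$, then
$\abs{U+V}\ge\abs U+\abs V-1$.
\end{theorem}

The following consequence is classical; see Shepherdson
\cite{Shepherdson1947}. Its bound does not depend on the rank of the
group, which is essential in our application.

\begin{lemma}\label{lem:zero}
Let $G$ be a finite abelian group, let $H\in\N$, and suppose that
$S\subseteq G$ satisfies $\abs S\ge\abs G/H$. There are $1\le g\le H$
and elements $y_1,\ldots,y_g\in S$, not necessarily distinct, whose
sum is zero.
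\end{lemma}

\begin{proof}
We show that otherwise the iterated sumsets outgrow $G$. Assume that
there is no such sequence, so that in particular $0\notin S$. Let
$S_i$ consist of the sums of at most $i$ terms from $S$, with
$S_0=\{0\}$. For $1\le i\le H$, the sets $S_{i-1}$ and $S\cup\{0\}$
satisfy the hypothesis of Theorem~\ref{thm:Scherk}. Hence
$\abs{S_i}\ge\abs{S_{i-1}}+\abs S$. This gives
$\abs{S_H}\ge H\abs S+1>\abs G$, a contradiction.
\end{proof}

\section{Sets with only small sum-free subsets}\label{sec:construction}

Let $k\ge1$ and $w\ge2$ be integers, and put
\begin{equation}\label{eq:parameters}
 T=kw,\qquad H=T^2,\qquad Q=8kH^2,\qquad W=2^wQ,\qquad
 P=2\cdot4^wH^2.
\end{equation}
Centrality in this section always refers to this value of $P$.

\begin{proposition}\label{prop:construction}
Let $Z$ be a multiple of $Q^{k-1}$ such that
\begin{equation}\label{eq:Z}
 Z/Q^{k-1}>2P\exp\bigl(C_0\log^{12}(2H)\bigr).
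\end{equation}
There is a set $A$ of $TZ$ positive integers, all smaller than
$2^TQ^{k-1}Z$, in which every $(P+1)$-sum-free subset has at most
$(1+2/T)Z$ elements.
\end{proposition}

We build $A$ from rational numbers and clear denominators at the end.
For $0\le j<k$, let $Z_j=Z/Q^j$ and
\[
 X_j=\left\{\sum_{i=0}^{j}x_iW^i:\
   x_0\in[1,2)\cap Z_j^{-1}\Z,\quad
   x_1,\ldots,x_j\in[1,2)\cap Q^{-1}\Z\right\}.
\]
We call $x_0,\ldots,x_j$ the digits of the displayed sum. Since
$W\ge4Q$, for $1\le m\le j$ we have
\[
 0<\sum_{i<m}x_iW^i<4W^{m-1}\le W^m/Q.
\]
Thus an element of $X_j$ determines its digits, and
\begin{equation}\label{eq:shape}
 \abs{X_j}=Z_jQ^j=Z,\qquad X_j\subseteq[W^j,2W^j).
\end{equation}
Fixing all digits except $x_0$ partitions $X_j$ into arithmetic
progressions with $Z_j\ge Z/Q^{k-1}$ terms.

By \eqref{eq:shape} and $W\ge2^w$, the $T$ classes $2^tX_j$ with
$0\le t<w$ and $0\le j<k$ are pairwise disjoint. Let $A_0$ be their
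union. It has $TZ$ elements, each smaller than
$2^wW^{k-1}=2^TQ^{k-1}$.

For the next two lemmas, fix a $(P+1)$-sum-free set $B\subseteq A_0$
and write
\[
 L_{j,t}=\{x\in X_j:2^tx\in B\}.
\]

\begin{lemma}\label{lem:same}
For each $j$, one has $\sum_{t=0}^{w-1}\abs{L_{j,t}^\circ}\le Z$.
\end{lemma}

\begin{proof}
It suffices to prove that these subsets of $X_j$ are disjoint.
Suppose that $y\in L_{j,t}^\circ\cap L_{j,t'}$ with $t<t'$, and let
$r=2^{t'-t}$. Then $2\le r\le P$, and Lemma~\ref{lem:repeat} gives
$ry\in r^{\wedge}L_{j,t}$. After multiplication by $2^t$, the element
$2^{t'}y$ of $B$ lies in $r^{\wedge}B$. This is impossible.
\end{proof}

The next lemma is the source of the additional logarithm.

\begin{lemma}\label{lem:different}
Let $j<j'$, and let $0\le t,t'<w$. At least one of
$L_{j,t}^\circ$ and $L_{j',t'}$ has fewer than $Z/H$ elements.
\end{lemma}

\begin{proof}
Assume that both sets have at least $Z/H$ elements. We first find a
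short sum from the lower class whose digit sums are integers.
Reduction of the digits modulo $1$ is a bijection from $X_j$ onto the
group
\[
 G=(Z_j^{-1}\Z/\Z)\times(Q^{-1}\Z/\Z)^j.
\]
Apply Lemma~\ref{lem:zero} to the image of $L_{j,t}^\circ$. It gives
$y_1,\ldots,y_g\in L_{j,t}^\circ$, with $1\le g\le H$, such that the
sum $v_i$ of their $i$th digits is an integer for every
$0\le i\le j$. Therefore
\begin{equation}\label{eq:v}
 v:=y_1+\cdots+y_g=\sum_{i=0}^{j}v_iW^i,
 \qquad v_i\in\N,\quad v_i<2H.
\end{equation}

We next show that a multiple of $v$ is a difference in the higher
class. Regard $L_{j',t'}$ as a set of digit vectors in $\R^{j'+1}$.
Since $j+1\le j'$, we may define
\[
 \mathbf u=\frac1Q\,(0,v_0,v_1,\ldots,v_j,0,\ldots,0)\in\R^{j'+1}.
\]
Consider the translates $L_{j',t'}+m\mathbf u$ for $0\le m\le2H$.
The first coordinate of a point in these translates has $Z_{j'}$
possible values. By \eqref{eq:v}, every other coordinate belongs to
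\[
 [1,2+4H^2/Q)\cap Q^{-1}\Z,
\]
a set with $Q+4H^2=Q(1+1/(2k))$ elements. The union of the translates
thus has size at most
\[
 Z_{j'}Q^{j'}\left(1+\frac1{2k}\right)^{j'}<e^{1/2}Z<2Z.
\]
Their sizes add up to at least $(2H+1)Z/H>2Z$, so two of them meet.
Consequently there are $x,x'\in L_{j',t'}$ whose digit vectors differ
by $m\mathbf u$, where $1\le m\le2H$. As numbers, they satisfy
\begin{equation}\label{eq:difference}
 x-x'=\frac mQ\sum_{i=0}^{j}v_iW^{i+1}=\frac{mW}{Q}\,v=m2^wv.
\end{equation}

Finally, we turn \eqref{eq:difference} into a forbidden relation.
The number $\mu=m2^{w+t'-t}$ is a positive integer, and
\[
 2^{t'}x=2^{t'}x'+2^t\mu\,(y_1+\cdots+y_g).
\]
Let $r=\mu g$. Then $1\le r\le2H\cdot4^w\cdot H=P$, so
Lemma~\ref{lem:repeat} expresses $\mu(y_1+\cdots+y_g)$ as a sum of $r$
distinct elements of $L_{j,t}$. Their multiples by $2^t$ lie in
$B\cap2^tX_j$, which does not contain $2^{t'}x'$. Hence
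$2^{t'}x\in B\cap(r+1)^{\wedge}B$ with $2\le r+1\le P+1$, contrary to
the choice of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:construction}]
We divide $B$ into three parts and bound each of them. By
\eqref{eq:Z} and Lemma~\ref{lem:central}, the sets
$L_{j,t}\setminus L_{j,t}^\circ$ have total size at most $TZ/H$. The
sets $L_{j,t}^\circ$ with fewer than $Z/H$ elements also have total
size at most $TZ/H$. By Lemma~\ref{lem:different}, all remaining sets
$L_{j,t}^\circ$ have the same index $j$. Lemma~\ref{lem:same} bounds
their total size by $Z$. Therefore
\[
 \abs B\le Z+\frac{2TZ}{H}=\left(1+\frac2T\right)Z.
\]
The denominator of every digit divides $Z$. Thus
$A=\{Zx:x\in A_0\}$ consists of positive integers and has the
required properties.
\end{proof}

We record the resulting statement for a prescribed number of elements.

\begin{corollary}\label{cor:construction}
Let $n$ be sufficiently large, and let $k,w$ be integers with
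\[
 1\le k\le\frac{\log n}{50\log\log n},\qquad
 2\le w\le\frac{\log_2n}{10}.
\]
Put $T=kw$. There is a set of $n$ positive integers, each at most
$n2^T(\log n)^{9(k-1)}$, with the following property. For every
integer $R\ge4^w(\log n)^9$, its $R$-sum-free subsets have at most
$(1+3/T)n/T$ elements.
\end{corollary}

\begin{proof}
We check the hypotheses of Proposition~\ref{prop:construction}.
For large $n$ we have $T\le(\log n)^2$ and $8k\le\log n$. Thus
\eqref{eq:parameters} gives
\[
 Q\le(\log n)^9,\qquad Q^k\le n^{1/5},\qquad
 P+1\le4^w(\log n)^9\le n^{1/5}(\log n)^9.
\]
Let $Z$ be the least multiple of $Q^{k-1}$ with $Z\ge n/T$. The left
side of \eqref{eq:Z} is at least $n^{4/5}/(\log n)^2$. Since
$H\le(\log n)^4$, the right side is at most $n^{1/5+o(1)}$, uniformly
in $k$ and $w$. Hence \eqref{eq:Z} holds.

We now take any $n$ elements of the set given by the proposition.
From $Z\le n/T+n^{1/5}$ we obtain $Z\le n$ and
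$(1+2/T)Z\le(1+3/T)n/T$ for large $n$. Both assertions follow, because
an $R$-sum-free set with $R\ge P+1$ is $(P+1)$-sum-free.
\end{proof}

\begin{remark}
Each digit other than $x_0$ takes $Q=(\log n)^{O(1)}$ values, so the
construction has room for only $O(\log n/\log\log n)$ digits. This is
the sole origin of the factor $\log\log n$ in
Theorem~\ref{thm:main}.
\end{remark}

\section{Selection by scales}\label{sec:selection}

A set may have many different distances. The next lemma shows that,
up to a factor two, they can be accounted for by assigning few
distances to each element.

\begin{lemma}\label{lem:distances}
Let $A$ be a set of $n$ real numbers. There are sets
$F(a)\subseteq\R_{>0}$, for $a\in A$, such that
$\abs{F(a)}\le\log_2n$ and the following holds. For distinct
$a,a'\in A$, some $f\in F(a)\cup F(a')$ satisfies
\[
 \abs{a-a'}/2\le f\le\abs{a-a'}.
\]
\end{lemma}

\begin{proof}
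We arrange $A$ in a balanced binary search tree. Take a median as the
root, and treat the smaller and the larger elements recursively. Each
of the two parts has at most half the elements, so every $a$ has at
most $\log_2n$ proper ancestors. Let $F(a)$ be the set of distances
from $a$ to these ancestors.

For distinct $a,a'$, their lowest common ancestor $c$ lies in the
closed interval between them. Thus
$\abs{a-a'}=\abs{a-c}+\abs{a'-c}$. The larger term on the right is
positive, so it belongs to $F(a)\cup F(a')$, and it satisfies the
stated bounds.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $n,R\ge2$. Every set $A$ of $n$ positive real numbers has an
$R$-sum-free subset of size $\gg n/(\log n\,\log R)$.
\end{proposition}

\begin{proof}
We select dyadic scales at random and retain the elements that meet
no conflict. Write $s(x)=\lfloor\log_2x\rfloor$ and
$u=\lceil\log_2R\rceil$. With $F(a)$ as in Lemma~\ref{lem:distances},
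let $J(a)$ be the set of integers other than $s(a)$ in
\[
 [s(a)-u,\,s(a)]\ \cup\bigcup_{f\in F(a)}[s(f)-u,\,s(f)+1].
\]
Every $J(a)$ has size at most
$D=\lfloor(u+2)(1+\log_2n)\rfloor$. Mark each integer independently
with probability $1/(D+1)$. Let $B$ consist of those $a\in A$ for
which $s(a)$ is marked and no member of $J(a)$ is marked. Then
\[
 \mathbb E\abs B\ge\frac n{D+1}\left(1-\frac1{D+1}\right)^D
 \ge\frac n{e(D+1)}\gg\frac n{\log n\,\log R}.
\]

It remains to prove that $B$ is always $R$-sum-free. Suppose that
$a=a_1+\cdots+a_r$, where all terms lie in $B$, $2\le r\le R$, and
$a_1>\cdots>a_r$. Since $a/R\le a_1<a$, the marked integer $s(a_1)$
lies in $[s(a)-u,s(a)]$. It is not in $J(a)$, so $s(a_1)=s(a)$.
Consequently $a_2\le a-a_1<2^{s(a)}$, and
\begin{equation}\label{eq:scales}
 s(a_2)<s(a)=s(a_1).
\end{equation}
We also have $a_2\le a-a_1\le Ra_2$. Lemma~\ref{lem:distances} then
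gives $f\in F(a)\cup F(a_1)$ with $f/R\le a_2\le2f$, whence
$s(f)-u\le s(a_2)\le s(f)+1$. In view of \eqref{eq:scales}, the marked
integer $s(a_2)$ belongs to $J(a)\cup J(a_1)$. This contradicts
$a,a_1\in B$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:length}]
The lower bound in Theorem~\ref{thm:length} is
Proposition~\ref{prop:lower}. For the upper bound, apply
Corollary~\ref{cor:construction} with
\[
 k=\left\lfloor\frac{\log n}{50\log\log n}\right\rfloor,\qquad
 w=\left\lfloor\frac{\log_2R}{10}\right\rfloor.
\]
The assumption $(\log n)^{20}\le R\le n$ ensures that these values are
permitted for large $n$. It also gives
$4^w(\log n)^9\le R^{1/5}R^{9/20}\le R$. Therefore
\[
 l_R(n)\le\frac{3n}{kw}\ll\frac{n\log\log n}{\log n\,\log R}.
\]
Theorem~\ref{thm:main} is the case $R=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
We obtain the lower bound from one dyadic interval. Let
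$\lambda=\log_2(N/n)$, so that $\lambda\to\infty$. An $n$-element
subset of $[N]$ has at least $n(1-1/\lambda)$ elements in
$(n/\lambda,N]$. This range is covered by at most
$\lambda+\log_2\lambda+1$ intervals of the form $(x,2x]$, each of which
is sum-free. Hence $l(n,N)\ge(1-o(1))n/\lambda$.

For the upper bound, we choose the parameters in
Corollary~\ref{cor:construction} so that $T\sim\lambda$. Let
$w_0=\lfloor(\log_2n)/10\rfloor$. If $\lambda\le w_0$, take $k=1$ and
$w=\lfloor\lambda\rfloor$. Otherwise take
\[
 k=\lceil\lambda/w_0\rceil,\qquad
 w=\lfloor\lambda/k-9\log_2\log n\rfloor.
\]
In the second case $w_0/2\le\lambda/k\le w_0$. Thus $2\le w\le w_0$ for
large $n$, and $w\sim\lambda/k$. Using $w_0\ge(\log n)/10$,
$\lambda\le2\log N$ and the hypothesis on $N$, we also find
\[
 k\le\frac{2\lambda}{w_0}\le\frac{40\log N}{\log n}
 \le\frac{\log n}{50\log\log n}.
\]
In both cases $T=kw\sim\lambda$ and
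$n2^T(\log n)^{9(k-1)}\le n2^\lambda=N$. The corollary therefore gives
$l(n,N)\le(1+3/T)n/T\sim n/\lambda$.
\end{proof}

\section{Admissible subsets}\label{sec:admissible}

Let $A\subseteq\N$ have $n\ge2$ elements, and let $d$ be the largest
size of an admissible subset of $A$. Call
$\phi:A\to\Z\setminus\{0\}$ a \emph{model} of $A$ if, for
$U,V\subseteq A$,
\[
 \sum_{a\in U}a=\sum_{a\in V}a\quad\Longrightarrow\quad
 \sum_{a\in U}\phi(a)=\sum_{a\in V}\phi(a).
\]
A model need not be injective. We compare an upper and a lower bound
for the size of its values.

\begin{lemma}\label{lem:model}
There is a model of $A$ with $\abs{\phi(a)}\le n^{5d}$ for all $a\in A$.
\end{lemma}

\begin{proof}
We express the relations of $A$ in at most $d$ variables. Let
$\{e_1,\ldots,e_r\}$ be a maximal subset of $A$ with distinct subset
sums. It is admissible, so $r\le d$. By maximality, each $a\in A$
equals $c_a\cdot(e_1,\ldots,e_r)$ for some $c_a\in\{0,\pm1\}^r$. For
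every pair $U,V\subseteq A$ with equal sums, impose the equation
\[
 \left(\sum_{a\in U}c_a-\sum_{a\in V}c_a\right)\cdot x=0,
 \qquad x\in\R^r.
\]
Its coefficients are integers of absolute value at most $n$. By
Cramer's rule, the common solution space has a basis $x_1,\ldots,x_m$
of integer vectors with entries at most $r!\,n^r\le n^{2r}$ in absolute
value.

We choose a solution on which none of the forms $c_a\cdot x$ vanishes.
No such form vanishes on the whole solution space, because that space
contains $(e_1,\ldots,e_r)$. Hence each of the $n$ forms vanishes at
$x=\sum_i\tau_ix_i$ for at most a fraction $1/(n+1)$ of the vectors
$\tau\in\{0,\ldots,n\}^m$. For a remaining $\tau$, the map
$\phi(a)=c_a\cdot x$ is a model, and
$\abs{\phi(a)}\le rm\,n^{2r+1}\le n^{5d}$.
\end{proof}

\begin{lemma}\label{lem:primes}
If $A$ has a model with $\abs{\phi(a)}\le N$ for all $a\in A$, then
\begin{equation}\label{eq:primes}
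 \log\frac n{d^2}\le\frac{8d\log N}{n}+O(1).
\end{equation}
\end{lemma}

\begin{proof}
We show that the values of $\phi$ are highly divisible by each prime
$p$ with $d+1<p\le n/(4d)$. Write $\phi(a)=p^{\nu(a)}b(a)$ with
$p\nmid b(a)$. Suppose that $d+1$ elements have the same $\nu(a)$ and
the same residue $b(a)\bmod p$. Two subsets of these elements with
equal sums then have cardinalities congruent modulo $p$. As $p>d+1$,
the cardinalities are equal. The $d+1$ elements are thus admissible,
which is impossible.

It follows that each value of $\nu$ is taken at most $dp$ times. Let
$u=\lfloor n/(2dp)\rfloor\ge n/(4dp)$. At most $udp\le n/2$ elements
have $\nu(a)<u$, and so $\sum_a\nu(a)\ge n^2/(8dp)$. Summing over $p$
and using Mertens's estimate gives
\[
 n\log N\ge\sum_{a\in A}\log\abs{\phi(a)}
 \ge\frac{n^2}{8d}\sum_{d+1<p\le n/(4d)}\frac{\log p}{p}
 \ge\frac{n^2}{8d}\left(\log\frac n{d^2}-O(1)\right).
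\]
This is \eqref{eq:primes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:admissible}]
We apply Lemma~\ref{lem:primes} to two models. Let $K=n/d^2$. For the
model of Lemma~\ref{lem:model},\[
 \log K\le\frac{40\log n}{K}+O(1).
\]
Thus $K$ is bounded or $K\log K\le80\log n$. In either case
$K\ll\log n/\log\log n$, which proves the first assertion.

If $A\subseteq[N]$ and $N\le e^{\sqrt n}$, take $\phi(a)=a$. Then
\eqref{eq:primes} gives $\log K\le8/\sqrt K+O(1)$, so $K=O(1)$ and
$d\gg\sqrt n$. The matching upper bound follows from Straus's
estimate \cite{Straus1966} that every admissible subset of $[n]$ has
$O(\sqrt n)$ elements.
\end{proof}

\end{document}
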